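\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}

\title{Differential Modules and Linear Slices}
\author{Claude}
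\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banks and VandeBogert parameterized the free flags anchored on a free complex by a variety, and bounded its dimension using the cohomology of the endomorphism complex. We give a short proof of their theorem. It replaces their tower of lifting problems by one linear section of the set of square-zero matrices, and obtains the bounds by counting unknowns and equations. We also show that the parameterization must be understood as a surjection onto isomorphism classes, and that the undeformed complex occurs in it exactly once.
\end{abstract}

\maketitle

\section{Introduction}

Forgetting the homological grading of a chain complex leaves a module with an endomorphism whose square vanishes. Such a pair is called a differential module. Avramov--Buchweitz--Iyengar \cite{ABI} extended basic theorems on free complexes to \emph{free flags}, the differential modules given by strictly upper triangular block matrices. The first off-diagonal of such a matrix is a complex, called its \emph{anchor}. Brown--Erman \cite{BE} showed that, up to quasi-isomorphism, a differential module with finitely generated homology is a free flag anchored on the minimal free resolution of that homology. Classification problems for differential modules therefore lead to the following question.

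\begin{question}
How many parameters are needed to list, up to isomorphism, all degree $a$ free flags anchored on a given free complex $\bF$?
\end{question}

Let $\bF$ have length $\ell$ over a graded-local ring $S$ with algebraically closed residue field $\kk$, and put
\begin{equation}\label{eq:nm}
n=\sum_{i=2}^{\ell}\dim_\kk H^i(\End_S^\bullet(\bF))_{a-ia},
\qquad
m=\sum_{i=4}^{\ell}\dim_\kk H^i(\End_S^\bullet(\bF))_{2a-ia}.
\end{equation}
The main theorem of Banks--VandeBogert \cite[Theorem 3.9]{BV} says that the isomorphism classes are parameterized by a nonempty variety of dimension between $n-m$ and $n$. It also says that this variety has dimension zero only when it is the single point given by $\bF$ itself.

The word ``parameterized'' needs care. The construction in \cite{BV} yields a family in which every isomorphism class occurs. That paper also describes the points of the variety as being the isomorphism classes. Read as a bijection, however, the statement is false.

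\begin{example}\label{ex:two}
Let $S=\kk[t_1,t_2]$, let $\bK$ be the Koszul complex on the variables, and take $a=0$. The complex $\bF=\bK\oplus\bK(-2)$ is the minimal free resolution of $M=\kk\oplus\kk(-2)$. Here $\ell=2$ and $\Ext_S^2(M,M)_0=\kk$, so both bounds equal $1$.

A flag anchored on $\bF$ is given by an arbitrary degree zero map
\[
F_2=S(-2)\oplus S(-4)\longrightarrow S\oplus S(-2)=F_0.
\]
One entry is a scalar $c$. The other three have positive degree, so they factor through $F_1\to F_0$ and can be cleared by a change of basis. If $c\neq0$, rescaling the summand $\bK(-2)$ makes $c=1$. Thus there are at most two isomorphism classes, and they cannot be in bijection with the points of a curve.
\end{example}

Accordingly, a \emph{parameterization} will mean an algebraic family that meets every isomorphism class. Varieties may be reducible.

\subsection{Example: Counting Unknowns and Equations}
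Suppose that $\ell=4$. Write the differential of a flag as $d+x_1+x_2+x_3$, where $d$ is the differential of $\bF$ and $x_w$ lowers homological degree by $w+1$. With $Df=df+fd$, the square-zero condition reads
\[
Dx_1=0,\qquad Dx_2+x_1^2=0.
\]
A change of basis alters any $x_w$ by a prescribed coboundary without affecting the earlier terms. So we may confine $x_1$ to a finite-dimensional space $U_1$ of representative cocycles. Then $x_1^2$ lies in the finite-dimensional space $Q$ spanned by products of two elements of $U_1$. Let $b$ be the dimension of the space of coboundaries in $Q$. We may confine $x_2$ to a space spanned by representative cocycles and $b$ primitives, and $x_3$ to a space of representative cocycles.

This leaves $n+b$ unknowns and $\dim Q\leq m+b$ equations. The number $b$ cancels, and the solution set has dimension at least $n-m$. At no point did we have to solve the equations.

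\subsection{Results}
The same count works for every $\ell$.

\begin{theorem}\label{thm:intro}
Let $S$ be a graded-local algebra over its algebraically closed residue field $\kk$, and suppose that $n<\infty$. There is a finite-dimensional $\kk$-vector space $U$ of matrices such that the variety
\[
\X^\bF_a=\{x\in U\mid (d+x)^2=0\}
\]
parameterizes the isomorphism classes of degree $a$ free flags anchored on $\bF$, and
\[
n-m\leq\dim\X^\bF_a\leq n.
\]
This variety contains $0$, and it has dimension zero if and only if it equals $\{0\}$.
\end{theorem}

There is no restriction on the characteristic, and $S_0$ need not be Artinian. The $\kk$-algebra structure and the finiteness of $n$ are tacit in \cite{BV}, where the groups in \eqref{eq:nm} serve as affine spaces over $\kk$. Our variety satisfies the recursion that defines theirs (Remark \ref{rem:tower}).

The proof in \cite{BV}, the only earlier one we know, lifts a differential through the rings $S[t]/(t^i)$. It constructs an obstruction map at each stage, describes the possible lifts, and estimates fiber dimensions in the resulting tower of varieties. One could also adapt Kuranishi's general method \cite{Kur,NR}, which chooses a homotopy operator and inverts a nonlinear map; see \cite[Section 4]{Man}. Our proof of Theorem \ref{thm:intro} needs no lifting, obstruction map or inversion. It uses three one-line identities, an exact sequence of vector spaces, and basic dimension theory. It also repairs the proof of the last assertion. The argument for it in \cite{BV} claims that a general rescaling of a nontrivial flag changes its isomorphism class, and this fails in Example \ref{ex:two}.

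Several ingredients are known. Slicing transversally to the coboundaries, and discarding equations by a Bianchi identity, go back to Kuranishi and Nijenhuis--Richardson \cite{Kur,NR}. The identities in Lemma \ref{lem:lead} are standard, and correspond to the computations in \cite[Lemmas 3.4 and 3.6]{BV}. Schlessinger--Stasheff \cite{SS} study perturbations of a differential as a cone with a unipotent group action. The rescaling of flags appears in \cite[Remark 3.1]{BE}, and VandeBogert \cite{V} treats flags by homological perturbation theory. Adjoining primitives of products is familiar from Sullivan's minimal models \cite{Sul}. What we add is the choice of the finite-dimensional slice in Construction \ref{con:slice}, on which the original quadratic equations can simply be counted.

Section \ref{sec:background} fixes notation. Section \ref{sec:slice} proves the theorem and deduces its version for modules. Section \ref{sec:app} contains two complements that the proof does not use: a criterion for rigidity, and an extension to rings that do not contain their residue field.

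\section{Anchored flags and weights}\label{sec:background}

Throughout, $S$ is a commutative Noetherian $\mathbb N$-graded ring such that $R=S_0$ is local, with maximal ideal $\fm$ and algebraically closed residue field $\kk$. We fix an integer $a$ and a complex
\[
\bF:\quad F_0\xleftarrow{\ d\ }F_1\xleftarrow{\ d\ }\cdots\xleftarrow{\ d\ }F_\ell
\]
of finitely generated graded free modules, with differential of internal degree zero.

\begin{definition}
An object of $\DM(S,a)$ is a graded $S$-module with an endomorphism $\partial$ of degree $a$ such that $\partial^2=0$. Morphisms are the degree zero maps commuting with $\partial$. A \emph{quasi-isomorphism} is a morphism inducing an isomorphism on the homology $\ker\partial/\operatorname{im}\partial$.

Put $F=\bigoplus_iF_i(ia)$. A \emph{free flag anchored on $\bF$} is an object $(F,d+x)$ of $\DM(S,a)$ such that $x(F_i)\subseteq F_0\oplus\dots\oplus F_{i-2}$ for all $i$. The flag $(F,d)$ is the \emph{fold} of $\bF$.
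\end{definition}

Recall that $\End^i_S(\bF)=\bigoplus_t\Hom_S(F_t,F_{t-i})$, with differential $\delta f=df-(-1)^ifd$. It is convenient to regrade this complex.

\begin{notation}
Let $A^j$ be the $R$-module of endomorphisms of $F$ of degree $ja$. Accounting for the twists in $F$ gives a finite decomposition
\[
A^j=\bigoplus_{w\in\mathbb Z}A^j_w,\qquad A^j_w=\End_S^{j+w}(\bF)_{-wa}.
\]
We call $w$ the \emph{weight}, write $f_w$ for the weight $w$ component of $f$, and put $A^j_+=\bigoplus_{w\geq1}A^j_w$. The \emph{leading term} of $f\neq0$ is its nonzero component of least weight.

Weights add under composition, and $d\in A^1_0$. Hence
\[
D\colon A^j\to A^{j+1},\qquad Df=df-(-1)^jfd,
\]
preserves weights, and $D^2=0$. We write $Z^j_w$, $B^j_w$ and $H^j_w$ for its cocycles, coboundaries and cohomology.
\end{notation}

If $\sigma$ acts on $F_i$ by $(-1)^i$, then $\delta(f\sigma^w)=(Df)\sigma^w$ for $f\in A^j_w$. Therefore $H^j_w\cong H^{j+w}(\End_S^\bullet(\bF))_{-wa}$, and \eqref{eq:nm} becomes
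\begin{equation}\label{eq:nm2}
n=\sum_{w\geq1}\dim_\kk H^1_w,\qquad m=\sum_{w\geq2}\dim_\kk H^2_w.
\end{equation}
The flags anchored on $\bF$ correspond to the elements $x\in A^1_+$ for which
\[
(d+x)^2=Dx+x^2
\]
vanishes. Every $s\in A^0_+$ is nilpotent, so $1+s$ is an automorphism of $F$. We call two flags \emph{strictly isomorphic} if their differentials are conjugate by such an automorphism.

The next two known results are needed only to pass from complexes to modules in Corollary \ref{cor:modules}. The first is \cite[Section 2]{BV}, and we include a direct proof.

\begin{proposition}\label{prop:homology}
If $\bF$ is a resolution, then for every flag $(F,\partial)$ anchored on $\bF$, the inclusion of $F_0$ induces an isomorphism $F_0/dF_1\cong H(F,\partial)$.
\end{proposition}

\begin{proof}
Let $v\in F$ have top component $v_i\in F_i$, where $i\geq1$. If $dv_i=0$, then $v_i=dv'$ with $v'\in F_{i+1}$, and $v-\partial v'$ lies in $F_0\oplus\dots\oplus F_{i-1}$. The condition $dv_i=0$ holds when $\partial v=0$, so every cycle is homologous to an element of $F_0$. It also holds when $\partial v\in F_0$ and $i\geq2$, so $F_0\cap\operatorname{im}\partial=dF_1$.
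\end{proof}

\begin{theorem}[{\cite[Theorem 3.2 and Lemma 2.11]{BE}}]\label{thm:BE}
Let $E$ be an object of $\DM(S,a)$.
\begin{enumerate}
\item If $\bF$ is a minimal free resolution of $H(E)$, then some free flag anchored on $\bF$ admits a quasi-isomorphism to $E$.
\item A morphism from a free flag to $E$ lifts, up to homotopy, through any quasi-isomorphism $E'\to E$.
\end{enumerate}
\end{theorem}

\section{Parameterizing Flags by a Linear Slice}\label{sec:slice}

\subsection{Building the slice}

We begin with the three identities.

\begin{lemma}\label{lem:lead}
Let $x,y\in A^1_+$.
\begin{enumerate}
\item If $s\in A^0_w$ and $w\geq1$, then $(1+s)^{-1}(d+x)(1+s)$ agrees with $d+x+Ds$ in weights at most $w$.
\item If $r=(d+x)^2$ is nonzero, its leading term is a cocycle.
\item If $(d+x)^2=(d+y)^2=0$ and $z=x-y$ is nonzero, the leading term of $z$ is a cocycle.
\end{enumerate}
\end{lemma}

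\begin{proof}
For (1), expand using $(1+s)^{-1}=1-s+s^2-\cdots$. A term involving $s$ twice, or both $s$ and $x$, has weight greater than $w$.

For (2) and (3), the identities $(d+x)r=r(d+x)$ and $(d+x)z+z(d+y)=0$ say that
\[
Dr=rx-xr,\qquad Dz=-xz-zy.
\]
Since $x$ and $y$ have positive weights, the right sides vanish in the least weight of $r$ and of $z$, respectively.
\end{proof}

For the rest of this section, $S$ is an algebra over its residue field $\kk$, and $n<\infty$.

\begin{construction}\label{con:slice}
For $w=1,2,\dots$, let $Q_w\subseteq A^2_w$ be the $\kk$-span of the products $U_vU_{w-v}$ with $0<v<w$, and choose a subspace $U_w$ such that
\begin{equation}\label{eq:slice}
\{f\in A^1_w\mid Df\in Q_w\}=U_w\oplus B^1_w.
\end{equation}
In particular $Q_1=0$. Put $U=\bigoplus U_w$ and $Q=\bigoplus Q_w$. Then $x\mapsto(d+x)^2=Dx+x^2$ maps $U$ to $Q$, and we define
\[
\X^\bF_a=\{x\in U\mid(d+x)^2=0\}.
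\]
Let $V\subseteq U$ and $N\subseteq Q$ be the subspaces of cocycles. Both are graded by weight.
\end{construction}

\begin{lemma}\label{lem:count}
The spaces $U$ and $Q$ are finite-dimensional. Moreover, $\dim V=n$ and $\dim U-\dim N\geq n-m$.
\end{lemma}

\begin{proof}
By \eqref{eq:slice}, we have $Z^1_w=V_w\oplus B^1_w$ and $D(U_w)=Q_w\cap B^2_w$. Thus $V_w\cong H^1_w$, and the sequence
\[
0\longrightarrow V_w\longrightarrow U_w\xrightarrow{\ D\ }N_w\longrightarrow H^2_w
\]
is exact. If $U_v$ is finite-dimensional for all $v<w$, then so is $Q_w$, and hence so is $U_w$. Now add dimensions over the finitely many weights, using \eqref{eq:nm2} and $N_1=0$.
\end{proof}

\subsection{Bounding the dimension}

We can now prove Theorem \ref{thm:intro}.

\begin{theorem}\label{thm:main}
Every free flag in $\DM(S,a)$ anchored on $\bF$ is strictly isomorphic to $(F,d+x)$ for some point $x$ of the affine variety $\X^\bF_a$. This variety is nonempty, and
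\[
n-m\leq\dim\X^\bF_a\leq n.
\]
Its dimension is zero if and only if its only point is $0$, which corresponds to the fold of $\bF$.
\end{theorem}

\begin{proof}
The set $\X=\X^\bF_a$ is closed in $U$ and contains $0$. Choose linear projections $\alpha\colon U\to V$ and $\beta\colon Q\to N$ that preserve weights. Neither can kill an element whose leading term is a cocycle.

\emph{Every flag occurs.} Suppose that $(d+x)^2=0$ and $x_v\in U_v$ for all $v<w$. Then $Dx_w=-(x^2)_w\in Q_w$, so \eqref{eq:slice} provides $s\in A^0_w$ with $x_w+Ds\in U_w$. By Lemma \ref{lem:lead}(1), conjugating by $1+s$ moves $x_w$ into $U_w$ and leaves the lower weights unchanged. Do this for $w=1,\dots,\ell-1$.

\emph{Upper bound.} By Lemma \ref{lem:lead}(3), the morphism $\alpha\colon\X\to V$ is injective. Hence $\dim\X\leq\dim V=n$.

\emph{Lower bound.} By Lemma \ref{lem:lead}(2), an element $x\in U$ lies in $\X$ if and only if $\beta\big((d+x)^2\big)=0$. So the nonempty set $\X$ is cut out of $U$ by $\dim N$ polynomial equations. Krull's height theorem gives $\dim\X\geq\dim U-\dim N\geq n-m$.

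\emph{Dimension zero.} For $\lambda\in\kk$, replacing $x$ by $\sum_w\lambda^wx_w$ multiplies the weight $w$ component of $(d+x)^2$ by $\lambda^w$. So each $x\in\X$ is joined to $0$ by a morphism $\mathbb A^1\to\X$. Thus $\X$ is connected, and it has dimension zero exactly when it is $\{0\}$.
\end{proof}

\begin{remark}\label{rem:tower}
To compare with \cite{BV}, let $X_i$ consist of the $x\in U_1\oplus\dots\oplus U_{i-1}$ for which $(d+x)^2$ vanishes in weights less than $i$. Then $X_1$ is a point and $X_\ell=\X^\bF_a$. Let $K_i\subseteq X_i$ be the locus where $(x^2)_i$ is a coboundary. A point of $X_{i+1}$ is a point $x\in K_i$ together with a solution $x_i\in U_i$ of $Dx_i=-(x^2)_i$. A linear right inverse of $D\colon U_i\to Q_i\cap B^2_i$ therefore gives
\[
X_{i+1}\cong K_i\times H^{i+1}(\End_S^\bullet(\bF))_{-ia}.
\]
This is the recursion in the proof of \cite[Theorem 3.9]{BV}, with the choice of lifts made explicit.
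\end{remark}

The version for modules, \cite[Corollary 3.11]{BV}, follows. When $\bF$ resolves $M$, the groups in \eqref{eq:nm} are graded pieces of $\Ext^i_S(M,M)$.

\begin{corollary}\label{cor:modules}
Let $\bF$ be the minimal free resolution of $M$. Then $\X^\bF_a$ parameterizes the quasi-isomorphism classes of degree $a$ differential modules with homology $M$. It has dimension zero if and only if all of them are quasi-isomorphic to $(M,0)$.
\end{corollary}

\begin{proof}
Proposition \ref{prop:homology}, Theorem \ref{thm:BE}(1) and Theorem \ref{thm:main} give the first claim and the ``only if'' direction. For the converse, suppose that $0\neq x\in\X^\bF_a$ and that $(F,d+x)$ is joined to $(M,0)$ by a chain of quasi-isomorphisms. Theorem \ref{thm:BE}(2) gives a single quasi-isomorphism $\phi\colon(F,d+x)\to(M,0)$. Write $\phi_i$ for its restriction to $F_i$. By Proposition \ref{prop:homology}, the map $\phi_0$ is an augmentation of the resolution $\bF$, so it induces a quasi-isomorphism $\End_S^\bullet(\bF)\to\Hom_S(\bF,M)$.

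The leading term $x_w$ of $x$ is a cocycle, by Lemma \ref{lem:lead}(3) with $y=0$. On $F_{w+1}$, the equation $\phi\circ(d+x)=0$ reads $\phi_0x_w=-\phi_wd$. So the class of $x_w$ vanishes, contradicting $U_w\cap B^1_w=0$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:main} applies unchanged to flags that need not be homogeneous: take $A^j_w=\End_S^{j+w}(\bF)$. If $\bF$ has finite length homology, the numbers $h^i=\dim_\kk H^i(\End_S^\bullet(\bF))$ are finite, and the bounds become $h^2+h^3\leq\dim\X\leq\sum_{i\geq2}h^i$. This is \cite[Theorem 3.12]{BV}.
\end{remark}

\section{Examples and Applications}\label{sec:app}

\subsection{Rigid complexes}

Example \ref{ex:two} shows that an isomorphism class may occur many times in $\X^\bF_a$. Passing to strict isomorphism does not remove the repetition.

\begin{example}
Take $S=\kk$, $a=0$, $\ell=3$, $F_0=\dots=F_3=\kk$ and $d=0$. Both bounds equal $3$, and a flag is an arbitrary triple of scalars $(\partial_{2,0},\partial_{3,1},\partial_{3,0})$, where $\partial_{i,j}\colon F_i\to F_j$. If $\partial_{2,0}\neq0$, conjugating by $1+s$ with $s\colon F_3\to F_2$ changes $\partial_{3,0}$ at will and fixes the other two. So an algebraic family with no two members strictly isomorphic has dimension at most $2$.
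\end{example}

The fold, however, is never repeated. The following length count, in the spirit of Miyata's splitting theorem \cite{Miy}, does not require $S$ to be a $\kk$-algebra.

\begin{proposition}\label{prop:rigid}
If $x\neq0$ and the flag $(F,d+x)$ is isomorphic to $(F,d)$ in $\DM(S,a)$, then the leading term $x_w$ of $x$ is a coboundary.
\end{proposition}

\begin{proof}
Suppose first that $R$ is Artinian. Define $T\colon A^0\to A^1$ by $Tf=(d+x)f-fd=Df+xf$. Choose an invertible $g\in A^0$ with $(d+x)g=gd$. Then $T(gf)=gDf$, so $T(A^0)$ and $D(A^0)$ have the same length.

The module $L$ spanned by the leading terms of elements of $T(A^0)$ also has this length, since it is the associated graded module of $T(A^0)$ for the weight filtration. If $f$ has a single weight and $Df\neq0$, then $Df$ is the leading term of $Tf$. Hence $D(A^0)\subseteq L$, and equality follows. Since $x=T(1)$, we get $x_w\in D(A^0)$.

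In general, apply this over $S/\fm^tS$ to get $x_w\in B^1_w+\fm^tA^1_w$ for all $t$. The $R$-module $A^1_w$ is finitely generated, so Krull's intersection theorem gives $x_w\in B^1_w$.
\end{proof}

Following \cite{BV}, call $\bF$ \emph{$a$-rigid} if every degree $a$ flag anchored on it is isomorphic to the fold. Since $U_w\cap B^1_w=0$, we obtain the following.

\begin{corollary}\label{cor:rigid}
In Theorem \ref{thm:main}, the origin is the only point whose flag is isomorphic to the fold. Hence $\dim\X^\bF_a=0$ if and only if $\bF$ is $a$-rigid. \qed
\end{corollary}

\subsection{Beyond $\kk$-algebras}

If $S$ does not contain its residue field, the groups in \eqref{eq:nm} need not be vector spaces. We show that the theorem still holds when $\dim_\kk$ is read as length over $R$. As before, assume that $n<\infty$. Let $\widehat R$ be the completion of $R$, and put $\widehat S=S\otimes_R\widehat R$. Extending scalars to $\widehat S$ does not change $n$ or $m$.

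\begin{lemma}\label{lem:complete}
Extension of scalars to $\widehat S$ is a bijection on strict isomorphism classes of flags anchored on $\bF$.
\end{lemma}

\begin{proof}
By faithful flatness, a system of linear equations over $R$ that is solvable over $\widehat R$ is solvable over $R$. Applied to $(d+x)(1+s)=(1+s)(d+y)$, with unknown $s$, this proves injectivity.

Now let $d+x$ be a flag differential over $\widehat S$ with $x_1,\dots,x_{w-1}$ defined over $S$. The equation $Df=-(x^2)_w$ has the solution $x_w$ over $\widehat S$, so it has a solution $f$ over $S$. As $H^1_w$ has finite length, it is unchanged by completion. We may therefore add a cocycle over $S$ to $f$ so that $f-x_w$ is a coboundary. Lemma \ref{lem:lead}(1) lets us replace $x_w$ by $f$, and induction on $w$ proves surjectivity.
\end{proof}

We may thus assume that $R$ is complete. By Cohen's structure theory \cite[\S\S28--29]{Mat}, either $R$ has a coefficient field, and Theorem \ref{thm:main} applies, or $\kk$ has characteristic $p>0$ and $R$ is an algebra over the Witt vectors $W(\kk)$, compatibly with residue fields. In the second case we use Teichm\"uller lifts $[c]$ as coordinates, following Greenberg \cite{Gre}, and replace the slice by Kuranishi's recursion.

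Let $E$ be a finitely generated $R$-module. List lifts $e_1,e_2,\dots$ of bases of $E/\fm E$, $\fm E/\fm^2E$, and so on. Each element of $E$ is uniquely a sum $\sum[c_i]e_i$ with \emph{digits} $c_i\in\kk$. Let $P$ be the perfect closure of the ring of polynomial functions on $\kk^n$. Call a map $\kk^n\to E$ \emph{regular} if its digits lie in $P$.

Since $W(P)/pW(P)=P$, induction on length shows that every element of $(E/\fm^tE)\otimes_{W(\kk)}W(P)$ has the form $\sum e_i\otimes[c_i]$ with $c_i\in P$. So a map is regular exactly when, for every $t$, its reduction modulo $\fm^tE$ is obtained by evaluating such a tensor. It follows that $R$-linear and $R$-bilinear operations preserve regularity.

\begin{proposition}\label{prop:witt}
In this situation there is a regular map $x\colon\kk^n\to A^1_+$, with $x(0)=0$, such that
\[
\X=\{u\in\kk^n\mid(d+x(u))^2=0\}
\]
is a connected closed subvariety defined by $m$ equations. Every flag anchored on $\bF$ is strictly isomorphic to $(F,d+x(u))$ for some $u\in\X$. If $u\neq0$, then $x(u)\neq0$ and its leading term is not a coboundary.
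\end{proposition}

\begin{proof}
Call a map of sets between finitely generated $R$-modules \emph{admissible} if it carries regular maps to regular maps and commutes with multiplication by every $[\lambda]$. A linear surjection $E'\to E$ has the admissible section $\sum[c_i]e_i\mapsto\sum[c_i]e_i'$, where each $e_i\in\fm^tE$ is lifted to $e'_i\in\fm^tE'$. Subtracting the composite $E'\to E\to E'$ from the identity gives an admissible retraction onto the kernel. Composing sections and retractions, we obtain admissible maps
\[
\iota\colon H^1_w\to Z^1_w,\qquad h\colon A^2_w\to A^1_w,\qquad\pi\colon A^2_w\to H^2_w,
\]
where $\iota$ picks representatives, $Dh$ is the identity on $B^2_w$, and $\pi$ sends each cocycle to its class.

Identify $\bigoplus_{w\geq1}H^1_w$ with $\kk^n$ using the digits of each summand. Define the regular map $x=x(u)$ recursively by
\[
x_w=\iota(u_w)-h(q_w),\qquad q_w=\sum_{0<v<w}x_vx_{w-v}.
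\]
If $u_w$ is the first nonzero component of $u$, the leading term of $x$ is $\iota(u_w)$, which is not a coboundary.

The weight $w$ component of $(d+x)^2$ is $q_w-Dh(q_w)$. If these all vanish, then every $\pi(q_w)$ is zero. Otherwise, consider the least weight $w$ in which one does not vanish. Then $q_w$ is a cocycle by Lemma \ref{lem:lead}(2), and it is not a coboundary, so $\pi(q_w)\neq0$. Since $q_1=0$, the set $\X$ is defined by the $m$ digits of the $\pi(q_w)$ with $w\geq2$. Raising these to suitable powers of $p$ makes them polynomials. Replacing each $u_w$ by $[\lambda]^wu_w$ multiplies each $x_w$ by $[\lambda]^w$, so $\X$ is connected as before.

Finally, suppose that $(d+y)^2=0$ and that $y_v=x(u)_v$ for $v<w$. Then $q_w=-Dy_w$, so $y_w+h(q_w)$ is a cocycle. Take its class for $u_w$. Now $x(u)_w-y_w$ is a coboundary, and Lemma \ref{lem:lead}(1) lets us assume that $y_w=x(u)_w$. Induction on $w$ finishes the proof.
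\end{proof}

In particular $n-m\leq\dim\X\leq n$, and $\dim\X=0$ exactly when $\X=\{0\}$. Together with Lemma \ref{lem:complete}, this gives the parameterization, both bounds and the dimension zero criterion for every ring $S$ as in Section \ref{sec:background}. Corollaries \ref{cor:modules} and \ref{cor:rigid} carry over as well, since the only further fact they use is that leading terms in the family are not coboundaries.

\begin{thebibliography}{99}

\bibitem{ABI} L.~L. Avramov, R.-O. Buchweitz and S.~Iyengar, \emph{Class and rank of differential modules}, Invent. Math. \textbf{169} (2007), 1--35.

\bibitem{BV} M.~Banks and K.~VandeBogert, \emph{Differential modules and deformations of free complexes}, arXiv:2308.01973 (2023).

\bibitem{BE} M.~K. Brown and D.~Erman, \emph{Minimal free resolutions of differential modules}, Trans. Amer. Math. Soc. \textbf{375} (2022). Numbering as in arXiv:2103.08471.

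\bibitem{Gre} M.~J. Greenberg, \emph{Schemata over local rings}, Ann. of Math. (2) \textbf{73} (1961), 624--648.

\bibitem{Kur} M.~Kuranishi, \emph{New proof for the existence of locally complete families of complex structures}, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965, 142--154.

\bibitem{Man} M.~Manetti, \emph{Deformation theory via differential graded Lie algebras}, Seminari di Geometria Algebrica 1998--1999, Scuola Normale Superiore, 1999; arXiv:math/0507284.

\bibitem{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Miy} T.~Miyata, \emph{Note on direct summands of modules}, J. Math. Kyoto Univ. \textbf{7} (1967), 65--69.

\bibitem{NR} A.~Nijenhuis and R.~W. Richardson, Jr., \emph{Cohomology and deformations in graded Lie algebras}, Bull. Amer. Math. Soc. \textbf{72} (1966), 1--29.

\bibitem{SS} M.~Schlessinger and J.~Stasheff, \emph{Deformation theory and rational homotopy type}, arXiv:1211.1647 (2012).

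\bibitem{Sul} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 269--331.

\bibitem{V} K.~VandeBogert, \emph{Flagged perturbations and anchored resolutions}, arXiv:2408.02749 (2024).

\end{thebibliography}

\end{document}
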